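# Pseudofunction crossed products for locally compact groups: sharp independence, exactness and exoticness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krajczok, Samei, Siebenand and Skalski showed that $\ell^p$-pseudofunctions define correspondence crossed product functors for discrete groups. We extend their theorem to all locally compact groups and find the optimal constant in its independence statement. We show that these functors are exact whenever the group is exact. For every non-amenable group, they are exotic for all $2<p<\infty$ and include a continuum of distinct functors. We also show that their group algebras can differ from the Brown–Guentner algebras, which answers a question of Samei and Wiersma.

## 1. Introduction

Let $G$ be a locally compact group and $(A,\alpha)$ a $G$-C\*-algebra. For a $*$-representation $\pi$ of $A$ on $H$, $1\le p<\infty$ and $f\in C_c(G,A)$, define an operator on $L^p(G;H)$ by
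$$
(\Lambda_p^\pi(f)\xi)(t)=\int_G\pi\big(\alpha_{t^{-1}}(f(s))\big)\,\xi(s^{-1}t)\,ds .
$$
Throughout, $q$ is the exponent conjugate to $p$. For $2\le p<\infty$ put
$$
\|f\|_{\pi,p}=\max\{\|\Lambda^\pi_p(f)\|,\|\Lambda^\pi_q(f)\|\},\qquad \|f\|_{(p)}=\sup_\pi\|f\|_{\pi,p}.
$$
Let $\mathrm{PF}^*_p(G;A)$ be the completion of $C_c(G,A)$ in $\|\cdot\|_{(p)}$, and let $A\rtimes_pG$ be its enveloping C\*-algebra. For $p=2$ this is the reduced crossed product. Completions are called *distinct* if their norms on $C_c(G,A)$ differ. A functor is *exotic* if it differs from both $\rtimes_{\rm red}$ and $\rtimes_{\max}$.

### Previous results

Samei and Wiersma [SW] studied the algebras $C^*(\mathrm{PF}^*_p(G))$, where $\mathrm{PF}_p^*(G)$ is defined using $A=H=\mathbb C$. The functor $\rtimes_p$ was introduced for discrete groups in [KSSS]. The main theorem there says that, for discrete $G$:

- $\rtimes_p$ is a correspondence functor in the sense of [BEW];
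- every faithful $\pi$ gives the same enveloping C\*-algebra;
- $\mathbb C\rtimes_pG=C^*(\mathrm{PF}^*_p(G))$.

The second point comes from an estimate $\|f\|_{(p)}\le D_p\|f\|_{\pi,p}$. The constant $D_p$ is built from Kahane–Khintchine constants and tends to infinity with $p$. Exactness of $\rtimes_p$ is not treated in [KSSS].

Exoticness is known under structural hypotheses on $G$. Examples are discrete groups containing $F_2$ [Ok, Wi], and groups with a strong Haagerup property together with rapid decay or the Kunze–Stein property [SW, KSSS].

There is always a quotient map from $C^*(\mathrm{PF}^*_p(G))$ onto the Brown–Guentner algebra $C^*_{L^p}(G)$ of [BG]. Samei and Wiersma proved that it is injective for many groups, and asked whether it always is [SW, Question 3.4]. The question is recorded as open in [KSSS].

### New results

**Theorem 1.** *Let $G$ be any locally compact group and $2\le p<\infty$.*

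**(a)** *$\rtimes_p$ is a correspondence crossed product functor, and $\mathrm{PF}_p^*(G;\mathbb C)=\mathrm{PF}_p^*(G)$ isometrically.*

**(b)** *For every faithful representation $\pi$ of $A$,*
$$
\|f\|_{\pi,p}\le\|f\|_{(p)}\le\kappa_p\|f\|_{\pi,p},\qquad \kappa_p=\Gamma(1+q/2)^{-1/q}<\Gamma(3/2)^{-1}<1.13 .
$$
*In particular, the enveloping C\*-algebra does not depend on $\pi$. The constant $\kappa_p$ is optimal for every infinite discrete group, so isometric independence of the Banach algebras fails when $p>2$.*

**(c)** *If $G$ is exact, then $\rtimes_p$ is an exact functor. Conversely, if $\rtimes_{p_n}$ is exact for a sequence $p_n\downarrow2$, then $G$ is exact.*

**(d)** *If $G$ is non-amenable, then $\rtimes_p$ is exotic for every $2<p<\infty$. Moreover, there are a $G$-C\*-algebra $A$ and a number $p_0>2$ such that the completions $A\rtimes_pG$, $2\le p\le p_0$, are pairwise distinct.*

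Thus, for any fixed $2<p<\infty$, the equality $\rtimes_p=\rtimes_{\rm red}$ characterises amenability. Also, **every non-amenable exact locally compact group has a continuum of exact correspondence functors.**

**Theorem 2.** *Let $F_2\subset \mathrm{SL}_2(\mathbb Z)$ be free of rank two, and let $G$ be a discrete group containing $\mathbb Z^2\rtimes F_2$, for example $\mathrm{SL}_n(\mathbb Z)$ with $n\geq3$. For every $2<p<\infty$ there is $f\in\mathbb C[G]$ with*
$$
\|f\|_{C^*(\mathrm{PF}^*_p(G))}>\|f\|_{C^*_{c_0}(G)}\ge\sup_{s<\infty}\|f\|_{C^*_{\ell^s}(G)} .
$$
*In particular, the question of Samei and Wiersma has a negative answer for every $2<p<\infty$.*

The number $p_0$ in (d) depends on $G$, and the proof uses nontrivial coefficients. We do not decide whether every non-amenable group has an exotic *group* C\*-algebra.

## 2. Preliminaries

We write $|E|$ for left Haar measure, $\Delta$ for the modular function, and $\#E$ for cardinality. Inner products are linear in the second variable. The operations on $C_c(G,A)$ are
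$$
(f*g)(t)=\int f(s)\alpha_s(g(s^{-1}t))\,ds,\qquad f^*(s)=\Delta(s)^{-1}\alpha_s(f(s^{-1})^*).
$$
A change of variables gives
$$
(\Lambda^\pi_p(f)\xi)(t)=\int\pi(k_f(t,y))\xi(y)\,dy,\qquad k_f(t,y)=\Delta(y)^{-1}\alpha_{t^{-1}}(f(ty^{-1})). \tag{1}
$$

Put $N_p(f)=\sup_\pi\|\Lambda_p^\pi(f)\|$ for $1\le p<\infty$. Then $N_p(f)\le\|f\|_1$, and $N_2$ is the reduced norm. Each $\Lambda_p^\pi$ is multiplicative, and $k_{f^*}(t,y)=k_f(y,t)^*$. Hence
$$
\|\Lambda_p^\pi(f)\|=\|\Lambda_q^\pi(f^*)\|\qquad(1<p<\infty). \tag{2}
$$
The vector-valued Riesz–Thorin theorem shows that $\|f\|_{(p)}$ is nondecreasing in $p\ge2$, and that
$$
N_q(f)\le N_1(f)^{1-2/p}N_2(f)^{2/p}\qquad(p\ge2). \tag{3}
$$
So $\mathrm{PF}_p^*(G;A)$ is a Banach $*$-algebra. The norms of $A\rtimes_pG$ are nondecreasing in $p$ and lie between the reduced and maximal norms.

**Lemma 2.1.** *Let $\mathcal D\subset C_c(G,A)$ be an $L^1$-dense $*$-subalgebra. A positive functional on $\mathcal D$ is $\|\cdot\|_{(p)}$-continuous if and only if it is continuous for the norm of $A\rtimes_pG$.*

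*Proof.* The algebra $\mathrm{PF}^*_p(G;A)$ inherits a contractive approximate identity from $L^1(G,A)$. The continuous positive functionals on such an algebra are exactly those coming from its enveloping C\*-algebra [Di, 2.7.5]. ∎

We use three further published results.

**(F1)** [BEW, Theorem 4.9]. A crossed product functor is a correspondence functor if and only if it has the following property: for every equivariant completely positive $\varphi:A\to B$, the map $f\mapsto\varphi\circ f$ extends to a completely positive map between the crossed products. The functor $\rtimes_{\max}$ has this property. Correspondence functors send inclusions of invariant ideals to injections.

**(F2)** [BCL], [OS, Proposition 2.5], [AD, Proposition 2.2]. An exact locally compact group acts amenably on a nonempty compact space $X$. Thus, for compact $S\subset G$ and $\delta>0$, there is a nonnegative $h\in C_c(X\times G)$ with
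$$
\int h(x,t)\,dt=1,\qquad \int|h(sx,st)-h(x,t)|\,dt\le\delta\qquad(x\in X,\ s\in S).
$$

**(F3)** [Ha]. Let $F$ be a finitely generated free group, and let $S_n$ be the set of words of length $n$. For $0<r<1$, the function $w\mapsto r^{|w|}$ is positive definite. If $b$ is supported in $S_n$, then $\|\lambda_F(b)\|\le(n+1)\|b\|_2$.

## 3. Proof of Theorem 1(a) and (b)

### 3.1. The correspondence property

Let $\varphi:A\to B$ be equivariant, completely positive and contractive, and let $\pi$ be a representation of $B$. By Stinespring's theorem, $\pi\circ\varphi=V^*\sigma(\cdot)V$ with $\|V\|\le1$. Letting $V$ act pointwise, we get $\Lambda_p^\pi(\varphi\circ f)=V^*\Lambda_p^\sigma(f)V$, and likewise for $q$. Hence
$$
\|\varphi\circ f\|_{(p)}\le\|f\|_{(p)}. \tag{4}
$$
Applied to $*$-homomorphisms, this shows that $\rtimes_p$ is a crossed product functor.

For general $\varphi$, (F1) gives a completely positive map
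$$\Phi:A\rtimes_{\max}G\to B\rtimes_{\max}G\to B\rtimes_pG.$$
Let $J$ be the kernel of $A\rtimes_{\max}G\to A\rtimes_pG$. For a state $\omega$ of $B\rtimes_pG$, the positive functional $\omega\circ\Phi$ is $\|\cdot\|_{(p)}$-continuous by (4). By Lemma 2.1 it vanishes on $J$. Thus $\Phi(J)=0$, and $\Phi$ descends to a completely positive map on $A\rtimes_pG$. By (F1), $\rtimes_p$ is a correspondence functor.

### 3.2. Reduction to finite amplifications

We claim that, for faithful $\pi$ on $H$,
$$
N_q(f)=\sup_m\|\Lambda_q^\pi(f)\otimes1\|_{B(L^q(G;H\otimes\mathbb C^m))}. \tag{5}
$$
Adding a zero summand to $\pi$ changes neither side. We may therefore assume that $\pi$ extends to a faithful unital representation of the unitisation $A^+$.

Let $\sigma$ be another representation, extended unitally to $A^+$. Let $E$ be a subspace of its Hilbert space with orthonormal basis $e_1,\dots,e_n$. The functional $[a_{ij}]\mapsto\sum_{i,j}\langle e_i,\sigma(a_{ij})e_j\rangle$ on $M_n(A^+)$ is positive. It is therefore a weak\* limit of finite sums of positive vector functionals of $\mathrm{id}\otimes\pi$ [Di, 3.4.1]. Equivalently, there are linear maps $V_\iota:E\to H\otimes\mathbb C^{m_\iota}$ such that
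$$
V_\iota^*(\pi(a)\otimes1)V_\iota\longrightarrow P_E\,\sigma(a)|_E\qquad(a\in A^+).
$$
Taking $a=1$ gives $\|V_\iota\|\to1$, so the convergence is uniform on compact subsets of $A$. By (1), for $\xi,\eta\in C_c(G,E)$,
$$
\langle\eta,\Lambda^\sigma_q(f)\xi\rangle=\lim_\iota\langle V_\iota\eta,(\Lambda_q^\pi(f)\otimes1)V_\iota\xi\rangle .
$$
As $E$ varies, such $\xi$ and $\eta$ are dense in $L^q$ and $L^p$. This proves (5).

### 3.3. The constant

We use the Gaussian method of Marcinkiewicz and Zygmund. Let $g_i$ be independent standard complex Gaussian variables, and put
$$\gamma_q=(\mathbb E|g_1|^q)^{1/q}=\Gamma(1+q/2)^{1/q}=\kappa_p^{-1}.$$
Note that $\gamma_q$ is strictly increasing in $q$ and $\gamma_2=1$. For $x=(x_i)\in H\otimes\mathbb C^m$ and $q\le 2$,
$$
\gamma_q^q\|x\|^q\le\mathbb E\Big\|\sum_ig_ix_i\Big\|^q\le\|x\|^q. \tag{6}
$$
The upper bound is Jensen's inequality. For the lower bound, assume $\|x\|=1$ and diagonalise the Gram matrix of the $x_i$. Then $\|\sum g_ix_i\|^2$ has the law of $\sum\lambda_i|g_i|^2$, where $\lambda_i\ge0$ and $\sum\lambda_i=1$. Concavity gives $(\sum\lambda_i|g_i|^2)^{q/2}\ge\sum\lambda_i|g_i|^q$, as required. If $H=\mathbb C$, the lower bound is an equality.

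Let $T$ be an operator on $L^q(G;H)$ and $\xi=(\xi_i)\in L^q(G;H\otimes \mathbb C^m)$. Integrating (6) gives
$$
\gamma_q^q\|(T\otimes1)\xi\|_q^q\le\mathbb E\Big\|T\sum_i g_i\xi_i\Big\|_q^q\le\|T\|^q\,\mathbb E\Big\|\sum_i g_i\xi_i\Big\|_q^q\le\|T\|^q\|\xi\|_q^q .
$$
By (5), $N_q(f)\le\kappa_p\|\Lambda_q^\pi(f)\|$. Applying this also to $f^*$ and using (2) proves the inequality in (b).

If $H=\mathbb C$, the last expectation equals $\gamma_q^q\|\xi\|_q^q$, so $\|T\otimes1\|=\|T\|$. This gives $\mathrm{PF}_p^*(G;\mathbb C)=\mathrm{PF}_p^*(G)$ and completes (a).

### 3.4. Optimality

Let $G$ be infinite and discrete, and let $p>2$. Take $A=\mathcal K(\ell^2)$ with the trivial action, and let $\pi$ be the identity representation.

Fix $n$ and a sequence $(\zeta_j)$ equidistributed on the unit sphere of $\mathbb C^n\subset\ell^2$. Choose distinct $s_1,\dots,s_m\in G$. Put $f(s_j)=\langle\zeta_j,\cdot\rangle e_j$, and $f=0$ elsewhere. Then, for either exponent,
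$$
\|(\Lambda^\pi(f)\xi)(t)\|^2=\sum_{j\le m}|\langle\zeta_j,\xi(s_j^{-1}t)\rangle|^2 .
$$
The triangle inequality in $\ell^{p/2}$ gives $\|\Lambda_p^\pi(f)\|\le m^{1/2}$. Subadditivity of $x\mapsto x^{q/2}$ gives
$$
\|\Lambda_q^\pi(f)\|^q\le\sup_{v\in\mathbb C^n,\ \|v\|=1}\ \sum_{j\le m}|\langle\zeta_j,v\rangle|^q=m\,(c_n^q+o(1))\qquad(m\to\infty).
$$
Here $c_n$ is the $L^q$-norm of a coordinate function on the sphere. The convergence is uniform in $v$ by equicontinuity. Since $q<2$, we obtain $\|f\|_{\pi,p}\le m^{1/q}(c_n+o(1))$.

Testing $\Lambda_q^\pi(f)\otimes1$ on $\delta_e\otimes n^{-1/2}\sum_{i\le n}e_i\otimes e_i$ gives $N_q(f)\ge m^{1/q}n^{-1/2}$. So any admissible constant is at least $(\sqrt n\,c_n)^{-1}$.

In polar coordinates, $\gamma_q=c_n(\mathbb E\|(g_1,\dots,g_n)\|^q)^{1/q}$. The law of large numbers gives $\sqrt n\,c_n\to\gamma_q$. Hence $\kappa_p$ is optimal. ∎

## 4. Proof of Theorem 1(c)

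Let $I\subset A$ be an invariant closed ideal with an approximate unit $(e_i)$ of positive contractions. For $f\in C_c(G,A)$, write $\dot f$ for its image in $C_c(G,A/I)$, and put
$$f_i(s)=f(s)\alpha_s(1-e_i).$$

**Lemma 4.1.** *If $G$ is exact, then $\limsup_iN_p(f_i)\le N_p(\dot f)$ for every $1<p<\infty$.*

The first step of the proof adapts operator norm localisation for spaces with property A; see [Sa, ŠZ].

*Proof.* **Step 1: localisation.** Fix $\varepsilon>0$ and put $S=\operatorname{supp}f$. Take $h$ from (F2) with $\delta=\varepsilon^p$, supported in $X\times K$ with $K$ compact. Fix $x_0\in X$ and put $u(t,g)=h(tx_0,tg)$. Then $u(t,g)=0$ unless $tg\in K$, and
$$
\int u(t,g)\,dg=1,\qquad\int|u(st,g)-u(t,g)|\,dg\le\varepsilon^p\quad(s\in S).
$$
Let $N_p^K(f_i)$ be the supremum over $\pi$ of the norm of $\Lambda^\pi_p(f_i)$ restricted to $L^p(K;H)$.

Fix $\pi$ and write $T=\Lambda_p^\pi(f_i)$. For $\xi\in C_c(G,H)$ put $\xi_g(t)=u(t,g)^{1/p}\xi(t)$. Then $\int\|\xi_g\|_p^p\,dg=\|\xi\|_p^p$, and $\xi_g$ is supported in $Kg^{-1}$.

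The map $\zeta\mapsto\zeta(\cdot\,g^{-1})$ is a scalar multiple of an isometry and intertwines $\Lambda_p^\pi$ with $\Lambda_p^{\pi\circ\alpha_g}$. Consequently $\|T\xi_g\|_p\le N_p^K(f_i)\|\xi_g\|_p$. Also,
$$
(T\xi)_g(t)-(T\xi_g)(t)=\int\big(u(t,g)^{1/p}-u(s^{-1}t,g)^{1/p}\big)\,\pi(\alpha_{t^{-1}}(f_i(s)))\,\xi(s^{-1}t)\,ds .
$$
By Minkowski's inequality and $|a^{1/p}-b^{1/p}|^p\le|a-b|$, this has norm at most $\varepsilon\|f\|_1\|\xi\|_p$ in $L^p(G\times G;H)$. Therefore
$$
N_p(f_i)\le N_p^K(f_i)+\varepsilon\|f\|_1. \tag{7}
$$

**Step 2: passing to the quotient.** Choose representations $\pi_i$ on $H_i$, and vectors $\xi_i\in L^p(K;H_i)$ and $\eta_i\in L^q(SK;H_i)$ of norm at most one, with
$$|\langle\eta_i,\Lambda_p^{\pi_i}(f_i)\xi_i\rangle|\ge N_p^K(f_i)-\varepsilon .$$
Choose an ultrafilter $\mathcal U$, containing all tails of the index set, along which $N_p^K(f_i)$ tends to its upper limit.

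Put $\xi_i'(y)=(1-\pi_i(\alpha_{y^{-1}}(e_i)))\xi_i(y)$. Then $\|\xi_i'\|_p\le1$ and $\Lambda_p^{\pi_i}(f_i)\xi_i=\Lambda_p^{\pi_i}(f)\xi_i'$. For $b\in I$, compactness of $K$ gives
$$
\|\pi_i(b)\xi_i'\|_p\le\sup_{y\in K}\|\alpha_y(b)(1-e_i)\|\longrightarrow0. \tag{8}
$$

The kernel $k_f$ is continuous. So there are finite Borel partitions of $SK$ and $K$, and a kernel $k'$ constant on products of cells, with
$$2\sup_{SK\times K}\|k_f-k'\|\cdot|K|^{1/q}|SK|^{1/p}\le\varepsilon .$$
Replace $\xi_i'$ and $\eta_i$ by their averages over the cells, discarding null cells. This does not increase norms, and it does not change the pairing defined by $k'$. By Hölder's inequality, it changes $\langle\eta_i,\Lambda_p^{\pi_i}(f)\xi_i'\rangle$ by at most $\varepsilon$.

The partitions do not depend on $i$. The averaged functions therefore define step functions $\xi,\eta$ with values in the Hilbert space ultraproduct $\prod_{\mathcal U}H_i$, with $\|\xi\|_p,\|\eta\|_q\le1$. Let $\pi$ be the ultraproduct representation. The pairings are now finite sums, so they converge along $\mathcal U$ to $\langle\eta,\Lambda_p^\pi(f)\xi\rangle$.

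By (8), the values of $\xi$ lie in the reducing subspace annihilated by $\pi(I)$. On that subspace $\pi$ factors through $A/I$. Hence $|\langle\eta,\Lambda_p^\pi(f)\xi\rangle|\le N_p(\dot f)$, and so
$$\limsup_iN_p^K(f_i)\le N_p(\dot f)+2\varepsilon .$$
Combine this with (7) and let $\varepsilon\to0$. ∎

By (a) and (F1), $I\rtimes_pG$ is an ideal of $A\rtimes_pG$. Let $Q_p$ be the quotient. Exactness means that the canonical surjection $Q_p\to(A/I)\rtimes_pG$ is always injective.

Suppose $G$ is exact. Since $f-f_i\in C_c(G,I)$, Lemma 4.1 for the exponents $p$ and $q$ gives
$$\|f\|_{Q_p}\le\limsup_i\|f_i\|_{(p)}\le\|\dot f\|_{(p)}.$$
Thus $\dot f\mapsto f+I\rtimes_pG$ is well defined and extends to a $*$-homomorphism $\mathrm{PF}_p^*(G;A/I)\to Q_p$. Its extension to the enveloping C\*-algebra is the required inverse.

Conversely, if $\rtimes_p$ is exact, then (2) and (3) give
$$
\|f\|_{Q_2}\le\|f\|_{Q_p}\le\|\dot f\|_{(p)}\le\|\dot f\|_1^{1-2/p}N_2(\dot f)^{2/p}.
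$$
Letting $p=p_n\downarrow2$ yields $\|f\|_{Q_2}\le N_2(\dot f)$. So the reduced functor is exact, which is the definition of exactness of $G$. ∎

## 5. Proof of Theorem 1(d)

Let $G$ be non-amenable. It need not contain a free subgroup, so we put a free group into the coefficient algebra. We then determine when Haagerup's functions $r^{|w|}$ give continuous functionals. The criterion is modelled on Okayasu's theorem for free groups [Ok], and non-amenability enters as in the Grigorchuk–Cohen cogrowth criterion.

### 5.1. The construction

There are $s_1,\dots,s_k\in\ker\Delta$ with
$$\Big\|\sum_j\big(\lambda_G(s_j)+\lambda_G(s_j)^*\big)\Big\|<2k .$$
Otherwise, since these operators are self-adjoint and preserve positivity, $L^2(G)$ would have almost invariant vectors for every finite subset of $\ker\Delta$. There would then be a $(\ker\Delta)$-invariant mean on $L^\infty(G)$. The abelian group $G/\ker\Delta$ acts on the compact convex set of such means, and the Markov–Kakutani theorem would give a $G$-invariant mean.

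By repeating the list $s_1,\dots,s_k$, we may assume that $k\ge2$ and that the norm is less than $2k-1$. Let $F$ be free of rank $k$, and let $\theta:F\to\ker\Delta$ send its generators to the $s_j$. Put $\nu_n=\sum_{w\in S_n}\delta_{\theta(w)}$. Then
$$
\|\lambda_G(\nu_1)\|<2k-1. \tag{9}
$$

Fix a compact symmetric neighbourhood $U$ of $e$. Fix a nonnegative $\chi\in C_c(G)$ supported in $U$ with $\|\chi\|_2=1$. Writing $\chi^2$ for the pointwise square, define
$$
m_n=\chi^2*\nu_n*\chi^2,\qquad\beta(p)=\limsup_n\|m_n\|_{p/2}^{1/n}\quad(p\geq 2).
$$

Let
$$A=C_0(G)\rtimes_{\rm red}F,$$
where the canonical unitaries $v_w\in M(A)$ satisfy $(v_wav_w^*)(x)=a(x\theta(w))$. The group $G$ acts on $A$ by $\alpha_s(av_w)=a(s^{-1}\cdot)\,v_w$.

Let $\mathcal D$ be the $L^1$-dense $*$-subalgebra of finite sums $f(s)=\sum_wf_w(s,\cdot)v_w$ with $f_w\in C_c(G\times G)$. Define operators on $L^2(G)$ by
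$$
(T_w(f)\zeta)(x)=\int f_w(s,x)\,\zeta(s^{-1}x\theta(w))\,ds .
$$
For every unitary representation $\sigma$ of $F$, the map $f\mapsto\sum_wT_w(f)\otimes\sigma(w)$ is a $*$-representation of $\mathcal D$. Indeed, it is obtained by letting $C_0(G)$ act by multiplication, $G$ by left translation, and $v_w$ by right translation tensored with $\sigma(w)$. The right translations are unitary because $\Delta\circ\theta=1$. By (F3),
$$
\omega_r(f)=\sum_wr^{|w|}\langle\chi,T_w(f)\chi\rangle
$$
is therefore a positive functional on $\mathcal D$ for $0<r<1$.

**Proposition 5.1.** *Let $2<p<\infty$ and $0<r<1$.*

1. *If $r^2\beta(p)<1$, then $\omega_r$ is $\|\cdot\|_{(p)}$-continuous.*
2. *If $\omega_r$ is $\|\cdot\|_{(p)}$-continuous, then $r^2\beta(p)\le1$.*

### 5.2. Proof of Proposition 5.1(1)

Represent $A$ on $H=L^2(G\times F)$ by
$$(\pi(av_w)\zeta)(x,z)=a(x)\,\zeta(x\theta(w),w^{-1}z).$$
This is a representation of the reduced crossed product by Fell absorption. Define $H$-valued functions on $G$ by
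$$
\xi(t)(x,z)=\chi(tx)\chi(x^{-1})\delta_e(z),\qquad
\eta(t)(x,w)=r^{|w|}\chi(tx)\chi(\theta(w)^{-1}x^{-1}).
$$
Then $\xi\in C_c(G,H)$. The substitution $y=tx$ gives $\|\eta(t)\|^2=\sum_nr^{2n}m_n(t)$. Hence
$$\|\eta\|_p^2\le\sum_nr^{2n}\|m_n\|_{p/2}<\infty .$$
From the definitions,
$$
(\Lambda_q^\pi(f)\xi)(t)(x,w)=(T_w(f)\chi)(tx)\;\chi(\theta(w)^{-1}x^{-1}).
$$
Substituting $y=tx$ again and integrating first in $t$, we find
$$
\langle\eta,\Lambda_q^\pi(f)\xi\rangle=\sum_wr^{|w|}\iint\chi(y)\,(T_w(f)\chi)(y)\,\chi(\theta(w)^{-1}y^{-1}t)^2\,dt\,dy=\omega_r(f).
$$
Thus $|\omega_r(f)|\le\|\eta\|_p\|\xi\|_q\|f\|_{(p)}$. ∎

### 5.3. Proof of Proposition 5.1(2)

Below, $C$ denotes constants that may depend on the fixed data, including $p$ and $r$, but not on $n$, $W$, $g$ or $\tau$.

**Step 1: test elements.** Put $c=\chi\Delta^{1/2}\in C_c(G)$, so that $\int c(s^{-1}x)^2\,ds=1$ for all $x$. For $b\in\mathbb C[F]$, put $v(b)=\sum_wb(w)v_w$ and
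$$
f_b(s)=\Delta(s)^{-1/2}\,c\,v(b)\,\alpha_s(c).
$$
Then $f_b\in\mathcal D$, with coefficients $b(w)\chi(x)(\chi\Delta)(s^{-1}x\theta(w))$. It follows that $T_w(f_b)\chi=b(w)\chi$, so
$$
\omega_r(f_b)=\sum_wb(w)r^{|w|}. \tag{10}
$$

Let $\pi$ be a faithful nondegenerate representation of $A$ on $H$. The formula
$$(V\zeta)(t)=\Delta(t)^{-1/2}\pi(\alpha_{t^{-1}}(c))\zeta$$
defines an isometry $V:H\to L^2(G;H)$. By (1), $\Lambda_2^\pi(f_b)=V\pi(v(b))V^*$. Hence $b\mapsto f_b$ is a $*$-homomorphism. Since $A$ is a reduced crossed product, $\|v(b)\|\le\|\lambda_F(b)\|$. Therefore
$$
N_2(f_b)\le\|\lambda_F(b)\|,\qquad\|(f_b^**f_b)(e)\|\le\|c\|_\infty^2\|\lambda_F(b)\|^2. \tag{11}
$$

**Step 2: a support estimate.** Suppose $f\in C_c(G,A)$ is supported in a compact set $E$. We have $(f^**f)(e)=\int\alpha_{s^{-1}}(f(s)^*f(s))\,ds$. For any representation $\pi$, the substitution $t=sy$ and the Cauchy–Schwarz inequality in $s$ give
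$$
\|\Lambda_1^\pi(f)\xi\|_1\le\iint\big\|\pi\big(\alpha_{y^{-1}}\alpha_{s^{-1}}(f(s))\big)\xi(y)\big\|\,ds\,dy\le|E|^{1/2}\|(f^**f)(e)\|^{1/2}\|\xi\|_1. \tag{12}
$$

Let $W\subset S_n$ and $b=1_W$. Then $f_b$ is supported in $E_W=U\theta(W)U$, and $f_b^*=f_{b^*}$ is supported in $E_W^{-1}$. Since $\Delta\circ\theta=1$, we have $|E_W^{-1}|\le C|E_W|$. Apply (3), (11) and (12) to both $f_b$ and $f_b^*$. With (2) and (F3), this gives
$$
\|f_b\|_{(p)}\le C|E_W|^{1/2-1/p}(n+1)(\#W)^{1/2}.
$$
Let $d$ be the exponent conjugate to $p/2$, so that $1/d=1-2/p$. By (10), $\omega_r(f_b)=r^n\#W$. Continuity of $\omega_r$ now yields
$$
r^{2n}\,\#W\le C(n+1)^2|E_W|^{1/d}\qquad(W\subset S_n). \tag{13}
$$

**Step 3: duality.** Let $g$ be the positive multiple of $m_n^{p/2-1}$ with $\|g\|_d=1$. Then
$$
\|m_n\|_{p/2}=\int g\,m_n=\sum_{w\in S_n}D(w),\qquad D(w)=\iint\chi(x)^2\,g(x\theta(w)x')\,\chi(x')^2\,dx\,dx' .
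$$
Put $\tilde g(y)=\int_{U^2}\int_{U^2}g(xyx')\,dx\,dx'$. Minkowski's inequality gives $\|\tilde g\|_d\le C$.

Let $y=u\theta(w)u'$ with $u,u'\in U$. Since $U\subset U^2u$ and $U\subset u'U^2$,
$$
\tilde g(y)\ge\Delta(u)^{-1}\int_U\int_Ug(x\theta(w)x')\,dx\,dx'\ge D(w)/C .
$$
For $\tau>0$ let $W_\tau=\{w\in S_n:D(w)>\tau\}$. Then $\tilde g\ge\tau/C$ on $E_{W_\tau}$, so Chebyshev's inequality gives $|E_{W_\tau}|^{1/d}\le C/\tau$. By (13),
$$\#W_\tau\le C(n+1)^2r^{-2n}/\tau .$$
The $j$-th largest value of $D$ on $S_n$ is therefore at most $C(n+1)^2r^{-2n}/j$. Summing over $j\le\#S_n$ gives
$$\|m_n\|_{p/2}\le C(n+1)^3r^{-2n}.$$
Hence $r^2\beta(p)\le1$. ∎

### 5.4. Strict monotonicity and conclusion

Put $\psi(t)=\log\beta(2/t)$ for $\frac12\le t\le1$. It has the following properties.

- Since $\|m_n\|_1=\#S_n$, we have $\psi(1)=\log(2k-1)$.
- Since $\nu_n\le\nu_1^{*n}$, we have $\|m_n\|_2\le\|\lambda_G(\nu_1)\|^n\|\chi^2\|_2$. By (9), $\psi(\frac12)<\psi(1)$.
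- By Hölder's inequality, each function $t\mapsto\log\|m_n\|_{1/t}$ is convex. Hence $\psi$ is convex.
- There is $M\ge1$ with $\psi(t)\ge\psi(1)-(1-t)\log M$.

For the last point, take a compact neighbourhood $L$ of $e$ containing $U$ and all $s_j^{\pm1}$. Cover $L^2$ by $M$ left translates of $L$. Then $|L^n|\le M^{n-1}|L|$. Since $m_n$ is supported in $L^{n+2}$, Hölder's inequality gives $\|m_n\|_1\le|L^{n+2}|^{1-t}\|m_n\|_{1/t}$, and the claim follows.

We can therefore choose $t_0\in(\frac12,1)$ with $\psi(t_0)>\max\{0,\psi(\frac12)\}$. By convexity, $\psi$ is strictly increasing on $[t_0,1]$. Put $p_0=2/t_0$. Then $\beta$ is strictly decreasing and greater than $1$ on $[2,p_0]$.

Let $2\le p_1<p_2\le p_0$. Choose $p\in(p_1,p_2)$ and $r\in(0,1)$ with
$$\beta(p_2)<r^{-2}<\beta(p).$$
By Proposition 5.1 and Lemma 2.1, $\omega_r$ is continuous on $A\rtimes_{p_2}G$. It is not continuous on $A\rtimes_pG$, and hence not on $A\rtimes_{p_1}G$. So these completions are pairwise distinct.

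Monotonicity of the norms gives $A\rtimes_pG\ne A\rtimes_{\rm red}G$ for all $p>2$. Finally, $\rtimes_p\neq\rtimes_{\max}$ by (a), because $C^*(\mathrm{PF}_p^*(G))\ne C^*(G)$ for non-amenable $G$ and $p<\infty$ [SW, Corollary 3.3(d)]. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Recall that $C^*_{c_0}(G)$ and $C^*_{\ell^s}(G)$ are the completions of $\mathbb C[G]$ defined by the unitary representations whose matrix coefficients, on a dense subspace, lie in $c_0(G)$ and $\ell^s(G)$ respectively. The second inequality of the theorem is therefore clear.

Put $G_0=\mathbb Z^2\rtimes F_2$, and choose $r$ with $3^{-1/2}<r<3^{-1/p}$. Define
$$
\phi(wz)=r^{|w|}\quad(w\in F_2,\ z\in\mathbb Z^2),\qquad\phi=0\ \text{ on }G\setminus G_0 .
$$
By (F3), $\phi$ is positive definite on $G$. It suffices to show that $\phi$ defines a state on $C^*(\mathrm{PF}_p^*(G))$ but not on $C^*_{c_0}(G)$.

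**Step 1: $\phi$ defines a state on $C^*(\mathrm{PF}_p^*(G))$.** Let $B_j=[-j,j]^2\cap\mathbb Z^2$, and put
$$
\xi_j=(\#B_j)^{-1/q}\,1_{B_j},\qquad\eta_j=(\#B_j)^{-1/p}\sum_{w\in F_2}r^{|w|}1_{wB_j}.
$$
Then $\|\xi_j\|_q=1$. Also $\|\eta_j\|_p^p=\sum_wr^{p|w|}$, which is finite because $3r^p<1$.

The coefficient $\langle\eta_j,\lambda_G(g)\xi_j\rangle$ vanishes for $g\notin G_0$. For $g=wz$ it equals
$$r^{|w|}\,\frac{\#(B_j\cap(z+B_j))}{\#B_j}.$$
So these coefficients converge pointwise to $\phi$. Hence $\phi$ is $\|\cdot\|_{(p)}$-continuous, and Lemma 2.1 applies.

**Step 2: $\phi$ does not define a state on $C^*_{c_0}(G)$.** We adapt the spectral measure argument for relative property (T) from [Bu]. A related fact for the connected group $\mathbb R^2\rtimes \mathrm{SL}_2(\mathbb R)$, namely that its $C_0$-completion is the reduced algebra, is proved by Mackey theory in [Sh].

Suppose $\phi$ is a state on $C^*_{c_0}(G)$. Then it is a weak\* limit of convex combinations of vector states of $c_0$-representations. So $\phi|_{G_0}$ is the pointwise limit of a sequence of normalised positive definite functions $\phi_j\in c_0(G_0)$.

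Let $(U_j,H_j,\Omega_j)$ be their GNS triples. Let $P_j$ be the spectral measure of $U_j|_{\mathbb Z^2}$ on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. All coefficients of $U_j$ vanish at infinity, so $P_j(\{0\})=0$. With $\hat w=(w^{\mathsf T})^{-1}$, we have
$$U_j(w)P_j(B)U_j(w)^*=P_j(\hat wB)$$
for Borel sets $B\subset\mathbb T^2$ and $w\in F_2$.

For $0\ne x\in\mathbb T^2$, let $\ell(x)\in\mathbb P^1(\mathbb R)$ be the line through the representative of $x$ in $(-\frac12,\frac12]^2$. Define unital representations of $C(\mathbb P^1(\mathbb R))$ by
$$\pi_j(a)=\int a\circ\ell\;dP_j .$$
For each $w$ there is a neighbourhood $O_w$ of $0$ such that $\ell(\hat w^{-1}x)=\hat w^{-1}\ell(x)$ for $x\in O_w\setminus\{0\}$. Hence, for every $j$,
$$
U_j(w)\pi_j(a)U_j(w)^*=\pi_j(a\circ\hat w^{-1})\quad\text{on }P_j(O_w)H_j. \tag{14}
$$

Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. In $\prod_{\mathcal U}H_j$, consider the closed subspace
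$$
H_0=\Big\{(\zeta_j):\lim_{\mathcal U}\|P_j(\mathbb T^2\setminus O)\zeta_j\|=0\text{ for every open neighbourhood }O\text{ of }0\Big\}.
$$
It is invariant under the ultraproducts of the $\pi_j$ and of the $U_j|_{F_2}$. By (14), these form a covariant representation of $(C(\mathbb P^1(\mathbb R)),F_2)$ on $H_0$.

Since $\phi_j\to1$ on $\mathbb Z^2$, the probability measures $\langle\Omega_j,P_j(\cdot)\Omega_j\rangle$ converge weakly to $\delta_0$. Hence $(\Omega_j)\in H_0$. The coefficient of this vector on $F_2$ is $r^{|w|}$.

A discrete subgroup of $\mathrm{SL}_2(\mathbb R)$ acts amenably on $\mathbb P^1(\mathbb R)$, so the full and reduced crossed products of this action coincide [BO, Theorems 5.4.1 and 4.3.4]. The representation of $F_2$ on $H_0$ is therefore weakly contained in $\lambda_{F_2}$. By (F3),
$$
r^n\,\#S_n\le\|\lambda_{F_2}(1_{S_n})\|\le(n+1)(\#S_n)^{1/2}\qquad(n\ge1).
$$
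Since $\#S_n=4\cdot3^{n-1}$, this forces $r\le3^{-1/2}$, a contradiction. ∎

## References

- [AD] C. Anantharaman-Delaroche, *Amenability and exactness for dynamical systems and their C\*-algebras*, Trans. Amer. Math. Soc. 354 (2002).
- [BCL] J. Brodzki, C. Cave, K. Li, *Exactness of locally compact groups*, Adv. Math. 312 (2017).
- [BEW] A. Buss, S. Echterhoff, R. Willett, *Exotic crossed products and the Baum–Connes conjecture*, J. Reine Angew. Math. 740 (2018).
- [BG] N. Brown, E. Guentner, *New C\*-completions of discrete groups and related spaces*, Bull. London Math. Soc. 45 (2013).
- [BO] N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, AMS, 2008.
- [Bu] M. Burger, *Kazhdan constants for SL(3,Z)*, J. Reine Angew. Math. 413 (1991).
- [Di] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.
- [Ha] U. Haagerup, *An example of a non nuclear C\*-algebra, which has the metric approximation property*, Invent. Math. 50 (1979).
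- [KSSS] J. Krajczok, E. Samei, T. Siebenand, A. Skalski, *Crossed product functors associated to $\ell^p$-pseudofunctions*, arXiv:2604.26345.
- [Ok] R. Okayasu, *Free group C\*-algebras associated with $\ell_p$*, Internat. J. Math. 25 (2014).
- [OS] N. Ozawa, Y. Suzuki, *On characterizations of amenable C\*-dynamical systems and new examples*, Selecta Math. 27 (2021).
- [Sa] H. Sako, *Property A and the operator norm localization property for discrete metric spaces*, J. Reine Angew. Math. 690 (2014).
- [Sh] H. Shirnejad, *$L^p$-Fourier–Stieltjes algebras of certain locally compact groups*, arXiv:2611.39176.
- [SW] E. Samei, M. Wiersma, *Exotic C\*-algebras of geometric groups*, J. Funct. Anal. 286 (2024); arXiv:1809.07007.
- [ŠZ] J. Špakula, J. Zhang, *Quasi-locality and Property A*, J. Funct. Anal. 278 (2020).
- [Wi] M. Wiersma, *Exotic group C\*-algebras*, arXiv:1403.5223.
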